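\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Mod}{{\rm Mod}}
\newcommand{\PMod}{{\rm PMod}}
\newcommand{\calcp}{\mathcal{CP}}

\begin{document}

\title[The co-Hopfian property of surface braid groups]{A short proof of the co-Hopfian property of surface braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a compact orientable surface whose genus and number of boundary components are both at least 2.
Kida and Yamagata proved that every superinjective map of the complex of hole-bounding curves and pairs in $S$ comes from a homeomorphism, and deduced that finite index subgroups of the corresponding surface braid group are co-Hopfian.
We give a short proof of their theorem.
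It needs only the Humphries generators and elementary facts about curves, and it quotes no rigidity theorem for a complex of curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected, compact, orientable surface of genus $g$ with $p$ boundary components.
Algebraic rigidity of its extended mapping class group $\Mod^*(S)$ is usually derived from combinatorial rigidity of the complex of curves.
For isomorphisms between finite index subgroups, this was done by Ivanov \cite{iva}, Korkmaz \cite{kork} and Luo \cite{luo}.
Irmak \cite{irmak1} introduced superinjective maps in order to handle injective homomorphisms; see also \cite{be-m}, \cite{bm}, \cite{irmak-ns} and \cite{sha}.

Cap off the boundary of $S$ to obtain a closed surface $\bar{S}$.
Let $B(S)$ be the kernel of the natural map $\Mod(S)\to \Mod(\bar{S})$, and let $P(S)=B(S)\cap \PMod(S)$.
For $g\geq 2$, these are the braid group and the pure braid group of $\bar{S}$ on $p$ strands \cite[Chapter 4]{birman}.
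Their automorphisms were studied by Irmak, Ivanov and McCarthy \cite{iim}, and later by An \cite{an} and Chen \cite{chen}.
To treat finite index subgroups, Kida and Yamagata \cite{ky1} defined the complex $\calcp(S)$ of hole-bounding curves and pairs and computed its automorphism group.
In a second paper they obtained the following theorem, of which we give a new proof.

\begin{thm}[{\cite[Theorem 1.1]{ky2}}]\label{thm-main}
If $g\geq 2$ and $p\geq 2$, then every superinjective map $\phi\colon \calcp(S)\to \calcp(S)$ is induced by an element of $\Mod^*(S)$.
\end{thm}

The passage from homomorphisms to superinjective maps is provided by \cite{ky1}.
Using it as in \cite{ky2}, we recover the group-theoretic consequence.

\begin{cor}[\cite{ky2}]\label{cor-cohop}
Suppose that $g\geq 2$ and $p\geq 2$, and let $\Gamma$ have finite index in $P(S)$ or in $B(S)$.
Every injective homomorphism $f\colon \Gamma\to B(S)$ is the conjugation by a unique element of $\Mod^*(S)$.
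Hence $\Gamma$ is co-Hopfian.
\end{cor}

The proof in \cite{ky2} shows that $\phi$ is surjective and then appeals to the automorphism theorem of \cite{ky1}.
It determines the topological types preserved by $\phi$, analyzes hexagons and two complexes of arcs when $p=2$, and proceeds by induction on $p$.
It also relies on rigidity theorems for three other complexes of curves.
We instead construct a map $\Phi$ on non-separating curves before knowing anything about types, and identify $\Phi$ directly.
No separate proof of surjectivity and no induction on $p$ is needed.
We do not treat the parallel results of \cite{ky2} on the subcomplex $\calcp_s(S)$.

Several ingredients have earlier sources.
Lemmas \ref{lem-max} and \ref{lem-stack} are in \cite[Section 3]{ky1}; we give short counting proofs.
The idea of defining $\Phi$ through the curve shared by several pairs comes from \cite{kida} and \cite{ky1}, and the five vertices used for $p=2$ in Lemma \ref{lem-root} form a pentagon considered in \cite{ky1}.
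Checking a property on generators only is Putman's trick \cite{putman}.
Our detection of intersection number one is a variant of Ivanov's \cite{iva}, and spreading rigidity from a finite set of curves by Dehn twists follows \cite{al}, \cite{hh} and \cite{irmak-edge}.

\section{Preliminaries}

\subsection{Notation and terminology}

From now on $g\geq 2$ and $p\geq 2$.
Since isotopies are allowed to move $\partial S$, we regard the boundary components as punctures in $\bar{S}$.
A \emph{curve} is an isotopy class of essential simple closed curves in $S$, and we always use representatives in minimal position.
Two curves, or finite sets of curves, \emph{meet} if their geometric intersection number $i$ is positive.
Otherwise they \emph{miss} each other; in particular, a curve misses itself.
A \emph{multicurve} is a set of curves that miss one another.
It has at most $\xi=3g-3+p$ elements.
A \emph{chain} is a sequence of curves in which consecutive ones meet once and all other pairs miss each other.

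The subsurface \emph{filled} by a set of curves is a regular neighborhood of their union, together with all complementary disks having at most one puncture.
A curve missing the set can be isotoped off this subsurface.
A connected subsurface of positive genus is filled by its non-separating curves, and it has a pants decomposition consisting of such curves.
For these notions and the change of coordinates principle, see \cite{fm}.

\subsection{The complex $\calcp(S)$}

A \emph{hole-bounding curve (HBC)} is a curve that bounds a disk in $\bar{S}$.
A \emph{hole-bounding pair (HBP)} is a multicurve $\{\alpha,\beta\}$ of two curves that are essential and isotopic in $\bar{S}$.
Such curves bound a unique punctured annulus, and they are both separating or both non-separating.
We call them \emph{partners}.
The vertices of $\calcp(S)$ are the HBCs and the HBPs, and its simplices are the finite sets of vertices that miss one another.
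A \emph{superinjective map} is a map $\phi$ on vertices such that $a$ meets $b$ if and only if $\phi(a)$ meets $\phi(b)$.

If $\alpha$ is not an HBC, then pushing $\alpha$ along an arc and across a puncture produces a partner of $\alpha$.
We can push across the disk bounded by an HBC in the same way, which gives:
\begin{equation}\label{eq-push}
\parbox{0.85\textwidth}{A non-separating curve missing an HBC $w$ belongs to an HBP missing $w$.}
\end{equation}

A \emph{stack} is a set of $p+1$ curves, any two of which are partners.
They lie in order in an annulus, with one puncture between consecutive curves.
By repeated pushing, every HBP extends to a stack.

\begin{lem}\label{lem-max}
A simplex of $\calcp(S)$ with $\binom{p+1}{2}$ vertices is the set of all pairs in a stack.
\end{lem}

\begin{proof}
Let the simplex contain $k$ HBCs.
Group its other curves by their isotopy classes in $\bar{S}$, and let the groups have sizes $n_1+1,\ldots,n_r+1$.
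Then $n_j\geq 1$, and the number of vertices is at most $k+\sum_j\binom{n_j+1}{2}$.

Each HBC bounds a disk in $\bar{S}$, and each group spans an annulus.
The union of all these is a disjoint union of disks and annuli, so with the punctures removed it has Euler characteristic at least $-p$.
Our curves cut it into $k+\sum_j n_j$ pieces, each of negative Euler characteristic.
Thus $k+\sum_j n_j\leq p$.
The function $n\mapsto\binom{n+1}{2}$ is strictly superadditive on positive integers and equals 1 at $n=1$.
Since $p\geq 2$, the number $\binom{p+1}{2}$ is attained only if $k=0$, $r=1$, $n_1=p$ and all pairs occur.
\end{proof}

\subsection{Dehn twists}\label{subsec-twist}

We write $t_\delta$ for the Dehn twist about $\delta$.
By \cite[Propositions 3.4 and 3.12]{fm},
\begin{align}
i(t_\delta^n\alpha,\beta)&=|n|\,i(\delta,\alpha)\,i(\delta,\beta) &&\text{if } i(\alpha,\beta)=0,\label{eq-int}\\
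t_\beta\alpha&=t_\alpha^{-1}\beta &&\text{if } i(\alpha,\beta)=1.\label{eq-braid}
\end{align}
Given a curve $\alpha$ in a multicurve $M$, there is a curve $\delta$ that meets $\alpha$ and no other curve of $M$.
By \eqref{eq-int}, $t_\delta\alpha$ has the same property.
We say that $t_\delta$ \emph{moves only $\alpha$ in $M$}.

Let $R$ be a surface of genus $q\geq 1$ with $n\geq 1$ punctures.
Start with a chain $c_1,\ldots,c_{2q}$ in the closed surface.
Replace $c_1$ by parallel copies $\alpha_0,\ldots,\alpha_n$, and place the $j$-th puncture between $\alpha_{j-1}$ and $\alpha_j$.
If $q\geq 2$, then $\alpha_0,\ldots,\alpha_n,c_2,c_3$ fill a subsurface $N$ of genus one that contains all the punctures.
Label its two boundary curves $\mu$ and $\nu$ so that each of $\{\mu,c_3,\alpha_0\}$ and $\{\nu,c_3,\alpha_n\}$ bounds a pair of pants.
We have $\mu=\nu$ exactly when $q=2$.
The set
\[X=\{\alpha_0,\ldots,\alpha_n,\ c_2,\ldots,c_{2q},\ \mu\},\]
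with $\mu$ omitted if $q=1$, is called a \emph{standard system}.
The curve $c_2$ meets each $\alpha_j$ once, $c_k$ meets $c_{k+1}$ once, $\mu$ meets $c_4$ once, and there are no other intersections.
The intersection graph of $X$ is therefore a tree.
In the usual picture, the reflection in the plane of the page reverses the orientation of $R$ and fixes every curve of $X$.

\begin{thm}[Humphries; see {\cite[Corollary 2.11 (i)]{lp}}]\label{thm-gen}
The Dehn twists about the curves of a standard system generate $\PMod(R)$.
\end{thm}

\subsection{Outline}

Fix a superinjective map $\phi$.
In Section \ref{sec-map} we find a map $\Phi$ from the set of non-separating curves to itself that induces $\phi$ on non-separating HBPs.
In Section \ref{sec-rigid} we show that $\Phi$ comes from a homeomorphism.
In Section \ref{sec-end} we check that this homeomorphism agrees with $\phi$ on the remaining vertices.

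\subsection{Proof of Corollary \ref{cor-cohop}}

For a vertex $v$, let $T_v<P(S)$ be the cyclic group generated by $t_\alpha$ if $v$ is an HBC $\alpha$, and by $t_\alpha t_\beta^{-1}$ if $v=\{\alpha,\beta\}$.
Any non-trivial element of $T_v$ determines $v$.
We quote two results of \cite{ky1}, which are used only here.
The action of $\Mod^*(S)$ on $\calcp(S)$ is faithful \cite[Lemma 2.2]{ky1}.
If $\Gamma_0$ has finite index in $P(S)$ and $f\colon\Gamma_0\to P(S)$ is an injective homomorphism, then there is a superinjective map $\phi$ of $\calcp(S)$ with $f(T_v\cap\Gamma_0)\subset T_{\phi(v)}$ for all $v$ \cite[Theorem 7.13 (i)]{ky1}.

Apply the latter result to the normal subgroup $\Gamma_0=P(S)\cap f^{-1}(P(S))$ of $\Gamma$.
By Theorem \ref{thm-main}, $\phi$ is induced by some $\theta\in\Mod^*(S)$.
For $x\in\Gamma$ and a vertex $v$, the non-trivial group
\[f(T_{xv}\cap\Gamma_0)=f(x)f(T_v\cap\Gamma_0)f(x)^{-1}\]
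lies in both $T_{\theta xv}$ and $T_{f(x)\theta v}$.
So $\theta xv=f(x)\theta v$ for all $v$, and $f(x)=\theta x\theta^{-1}$.
An element centralizing $\Gamma_0$ fixes every vertex, so $\theta$ is unique.
Finally, $B(S)$ is normal in $\Mod^*(S)$, so $\Gamma$ and $f(\Gamma)$ have the same index in $B(S)$.
Thus $f(\Gamma)\subset\Gamma$ forces $f(\Gamma)=\Gamma$.\qed

\section{The induced map on non-separating curves}\label{sec-map}

We first note that $\phi$ is injective.
Vertices that meet have images that meet, and these are distinct.
If distinct vertices $a$ and $b$ miss each other, we may assume that some curve $\alpha$ of $a$ is not in $b$.
Let $t$ move only $\alpha$ in $a\cup b$.
Then $ta$ meets $a$ and misses $b$, so $\phi(a)\neq\phi(b)$.

\begin{lem}\label{lem-stack}
For each stack $s$, there are a stack $s'$ and a bijection $\alpha\mapsto\alpha'$ from $s$ onto $s'$ such that $\phi(\{\alpha,\beta\})=\{\alpha',\beta'\}$ for all distinct $\alpha,\beta\in s$.
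\end{lem}

\begin{proof}
By Lemma \ref{lem-max}, $\phi$ maps the pairs in $s$ bijectively onto the pairs in a stack $s'$.
Given $\alpha\in s$, take a pair in $s$ containing $\alpha$ and apply a twist that moves only $\alpha$ in $s$.
We obtain an HBP $w$ that meets $\alpha$ and no other curve of $s$.
It misses exactly $\binom{p}{2}\geq 1$ pairs in $s$.
Hence $\phi(w)$ misses exactly $\binom{p}{2}$ pairs in $s'$, which means that it meets exactly one curve $\alpha'$ of $s'$.
Thus a pair in $s$ contains $\alpha$ if and only if its image contains $\alpha'$.
Since $p\geq 2$, distinct curves of $s$ lie in distinct sets of pairs, so $\alpha\mapsto\alpha'$ is a bijection.
\end{proof}

The next lemma is the key step.
It shows that for a non-separating curve $\alpha$, the curve $\alpha'$ does not depend on the stack.

\begin{lem}\label{lem-root}
Let $\alpha$ be a non-separating curve.
The images under $\phi$ of all the HBPs containing $\alpha$ have a curve in common.
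\end{lem}

\begin{proof}
View $R=S\setminus\alpha$ as a surface of genus $g-1$ with punctures $x_0,\ldots,x_{p+1}$, where $x_0$ and $x_{p+1}$ are the two sides of $\alpha$.
The partners of $\alpha$ are the curves in $R$ bounding a disk that contains exactly one of $x_0$, $x_{p+1}$ and at least one other puncture.

Take a standard system in $R$ with the punctures in this order.
For $0\leq k\leq p$, join $x_k$ to $x_{k+1}$ by an arc $e_k$ running parallel to $c_2$.
Each curve of the system crosses at most one of these arcs.
For $1\leq k\leq p$, let $\lambda_k$ and $\rho_k$ be the boundaries of regular neighborhoods of $e_0\cup\cdots\cup e_{k-1}$ and $e_k\cup\cdots\cup e_p$, respectively.
Let $F$ be the set of the $2p$ HBPs $l_k=\{\alpha,\lambda_k\}$ and $r_k=\{\alpha,\rho_k\}$.
For $0\leq k\leq p$, the curves whose definition does not involve $e_k$ form, together with $\alpha$, the stack
\[s_k=\{\alpha,\ \lambda_1,\ldots,\lambda_k,\ \rho_{k+1},\ldots,\rho_p\}.\]

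\emph{Step 1: the members of $\phi(F)$ have a common curve.}
By Lemma \ref{lem-stack}, this holds for the $p$ members of $F$ lying in any one $s_k$.
The stacks $s_{k-1}$ and $s_k$ share $p-1$ members of $F$, and two distinct HBPs have at most one common curve.
This settles the case $p\geq 3$.

Let $p=2$, and write $\phi(l_1)=\{\alpha',\lambda'\}$ and $\phi(r_2)=\{\alpha',\rho'\}$, where $s_1'=\{\lambda',\alpha',\rho'\}$.
By Lemma \ref{lem-stack} for $s_2$ and $s_0$, the HBP $\phi(l_2)$ contains a curve $\beta\in\{\alpha',\lambda'\}$, and $\phi(r_1)$ contains a curve $\gamma\in\{\alpha',\rho'\}$.
The HBC $w$ surrounding $e_1$ misses $l_2$ and $r_1$, so $\phi(w)$ misses $\beta$ and $\gamma$.
But $w$ meets $\lambda_1$ and $\rho_2$, and hence all three pairs in $s_1$.
So $\phi(w)$ misses at most one curve of $s_1'$.
It follows that $\beta=\gamma=\alpha'$.

\emph{Step 2: moving $F$.}
Let $H$ be the group of mapping classes of $R$ that fix $x_0$ and $x_{p+1}$.
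For $h\in H$, Step 1 applies equally to $hF$.
Let $z(h)$ be the common curve of $\phi(hF)$.
By Theorem \ref{thm-gen}, $H$ is generated by the twists about the standard system and the half twists about $e_1,\ldots,e_{p-1}$.
Each of these twists fixes all the curves of some $s_k$, and hence $p$ members of $F$.
The half twist about $e_k$ fixes all members of $F$ except $l_k$ and $r_{k+1}$.
So for each generator $t$, the sets $hF$ and $htF$ share at least two members, and $z(h)=z(ht)$.
Therefore $z$ is constant.
By change of coordinates, every HBP containing $\alpha$ belongs to some $hF$.
\end{proof}

The common curve is unique because $\phi$ is injective.
We denote it by $\Phi(\alpha)$.
It equals the curve $\alpha'$ of Lemma \ref{lem-stack} for every stack containing $\alpha$, so
\[\phi(\{\alpha,\beta\})=\{\Phi(\alpha),\Phi(\beta)\}\]
for every non-separating HBP $\{\alpha,\beta\}$.
In particular, $\Phi$ sends partners to partners.

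\begin{lem}\label{lem-basic}
Let $\alpha$ and $\beta$ be distinct non-separating curves.
\begin{enumerate}
\item[(i)] If $\alpha$ and $\beta$ meet and have a common partner, then $\Phi(\alpha)$ meets $\Phi(\beta)$.
\item[(ii)] The curve $\Phi(\alpha)$ is non-separating.
\item[(iii)] If $\alpha$ misses $\beta$, then $\Phi(\alpha)$ and $\Phi(\beta)$ are distinct and miss each other.
\item[(iv)] If $\alpha$ meets $\beta$ once, then $\Phi(\alpha)\neq\Phi(\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\gamma$ is a common partner, then the HBPs $\{\Phi(\alpha),\Phi(\gamma)\}$ and $\{\Phi(\beta),\Phi(\gamma)\}$ meet, while $\Phi(\gamma)$ misses both $\Phi(\alpha)$ and $\Phi(\beta)$.

(ii) Otherwise, the image of a stack $s$ containing $\alpha$ consists of separating curves.
Then there are $\gamma_0,\gamma_1,\gamma_2\in s$ such that $\Phi(\gamma_1)$ separates $\Phi(\gamma_0)$ from $\Phi(\gamma_2)$.
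Since $S\setminus\gamma_1$ is connected, it contains a curve $\delta$ meeting both $\gamma_0$ and $\gamma_2$.
The curve $\gamma=t_\delta\gamma_0$ is a partner of $\gamma_1$, and it meets $\gamma_0$ and $\gamma_2$ by \eqref{eq-int}.
So $\Phi(\gamma)$ misses $\Phi(\gamma_1)$, and by (i) it meets $\Phi(\gamma_0)$ and $\Phi(\gamma_2)$.
This is impossible.

(iii) Every component of $S\setminus(\alpha\cup\beta)$ is adjacent to both curves, since neither curve separates.
We can therefore push $\alpha$ and $\beta$ across two different punctures along disjoint arcs.
This gives HBPs $\{\alpha,\alpha^*\}$ and $\{\beta,\beta^*\}$ that miss each other, so $\Phi(\alpha)$ misses $\Phi(\beta)$.
Now let $t$ move only $\alpha$ in $\{\alpha,\alpha^*,\beta\}$.
Then $\Phi(t\alpha)$ meets $\Phi(\alpha)$ by (i), and it misses $\Phi(\beta)$ by what we have just shown.
Hence $\Phi(\alpha)\neq\Phi(\beta)$.

(iv) Since $S\setminus(\alpha\cup\beta)$ is connected, two punctures can be joined by an arc that crosses $\alpha$ once and avoids $\beta$.
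The HBC $w$ surrounding this arc meets $\alpha$ and misses $\beta$.
It also misses the partner $\alpha^*$ obtained by pushing $\alpha$ along one half of the arc.
By \eqref{eq-push}, $\phi(w)$ misses $\Phi(\beta)$ and $\Phi(\alpha^*)$.
As it meets $\phi(\{\alpha,\alpha^*\})$, it meets $\Phi(\alpha)$.
\end{proof}

\section{Rigidity of the induced map}\label{sec-rigid}

In this section we prove the following.

\begin{prop}\label{prop-rigid}
The map $\Phi$ is induced by an element of $\Mod^*(S)$.
\end{prop}

By Lemma \ref{lem-basic} (ii) and (iii), $\Phi$ is an edge-preserving map of the graph of non-separating curves.
Irmak \cite[Theorem 1.1]{irmak-edge} has shown that every such map comes from a homeomorphism when $g\geq 2$, and a reader willing to quote this may go on to Section \ref{sec-end}.
Our map also preserves partners, and this allows a short direct proof.
From here on we write $\alpha'$ for $\Phi(\alpha)$ when $\alpha$ is non-separating.

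\subsection{Curves meeting once}

\begin{lem}\label{lem-torus}
Let $\alpha$ and $\beta$ meet once, and let $T$ be the one-holed torus that they fill.
Then $\Phi$ sends the non-separating curves of $T$ into a one-holed torus $T'$, and $\alpha'$ meets $\beta'$ once.
\end{lem}

\begin{proof}
Let $Q$ be the complement of $T$.
Choose a pants decomposition $M$ of $Q$ consisting of non-separating curves, so that $|M|=\xi-2$.
Let $Z$ be the set of curves that miss $\gamma'$ for every non-separating curve $\gamma$ in $Q$.
By Lemma \ref{lem-basic} (iii), $Z$ contains the images of the non-separating curves of $T$.

Each $\gamma\in M$ has a partner $\gamma^*$ in $Q$.
If $t$ moves only $\gamma$ in $\{\gamma,\gamma^*,\partial T\}$, then $t\gamma$ lies in $Q$, and its image meets $\gamma'$ by Lemma \ref{lem-basic} (i).
Thus $\Phi(M)$ is a multicurve of $\xi-2$ curves, none of which belongs to $Z$ and all of which miss $Z$.
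Consequently, \emph{a multicurve in $Z$ has at most two elements.}

The images of $\alpha$, $\beta$ and $t_\beta\alpha$ are distinct by Lemma \ref{lem-basic} (iv), so two of them meet.
Let $T'$ be the component containing these two in the subsurface filled by $Z$.
All curves in $T'$, including its boundary curves, belong to $Z$.
Hence $T'$ has just one boundary curve and just one curve in a pants decomposition.
As $g\geq 2$, it is a one-holed torus or a disk with three punctures.
It contains a non-separating curve, so it is a torus.
A non-separating curve of $Z$ outside $T'$ would give a multicurve of three elements in $Z$.
This proves the first assertion.

Distinct non-separating curves in $T'$ meet, so $\alpha'$ meets $\beta'$.
This conclusion holds for every pair of curves meeting once.
Now extend our pair to a chain $\gamma,\beta,\alpha,\delta$.
The curve $\gamma'$ meets $\beta'$, misses $\alpha'$ and differs from $\alpha'$.
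So it is not contained in $T'$, and it crosses $T'$ in an essential arc disjoint from $\alpha'$.
Likewise $\delta'$ crosses $T'$ in an essential arc disjoint from $\beta'$.
These arcs have the slopes of $\alpha'$ and $\beta'$, and they are disjoint because $\gamma'$ misses $\delta'$.
Disjoint arcs of distinct slopes in a one-holed torus have slopes that are Farey neighbors.
Therefore $i(\alpha',\beta')=1$.
\end{proof}

With $\alpha$ and $\beta$ as above, $\Phi(t_\beta\alpha)$ lies in $T'$ and meets each of $\alpha'$ and $\beta'$ once.
There are exactly two such curves, so we can define a sign $\epsilon(\beta,\alpha)=\pm 1$ by
\[\Phi(t_\beta\alpha)=t_{\beta'}^{\,\epsilon(\beta,\alpha)}\alpha'.\]

\begin{lem}\label{lem-sign}
Let $\alpha$ meet $\beta$ once, and put $\epsilon=\epsilon(\beta,\alpha)$.
\begin{enumerate}
\item[(i)] If $\gamma$ meets $\beta$ once and misses $\alpha$, then $\epsilon(\beta,\gamma)=\epsilon$.
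\item[(ii)] We have $\epsilon(\beta,t_\beta^{\pm1}\alpha)=\epsilon$ and $\Phi(t_\beta^{-1}\alpha)=t_{\beta'}^{-\epsilon}\alpha'$.
\item[(iii)] We have $\epsilon(\alpha,\beta)=\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The curves $t_\beta\alpha$ and $t_\beta\gamma$ miss each other, and so do their images.
On the other hand, $i(t_{\beta'}^{\epsilon}\alpha',t_{\beta'}^{-\epsilon}\gamma')=2$ by \eqref{eq-int}.

(ii) Take a chain $\gamma,\beta,\alpha,\delta$, and consider the sequence
\[\alpha,\qquad \gamma,\qquad t_\alpha^{-1}\delta,\qquad t_\alpha^{-1}\beta=t_\beta\alpha.\]
Consecutive terms miss each other, and each term meets $\beta$ once by \eqref{eq-int}.
So (i) gives $\epsilon(\beta,t_\beta\alpha)=\epsilon$.
Applying this to $t_\beta^{-1}\alpha$ in place of $\alpha$ gives $\epsilon(\beta,t_\beta^{-1}\alpha)=\epsilon$, which says that $\alpha'=t_{\beta'}^{\epsilon}\Phi(t_\beta^{-1}\alpha)$.

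(iii) By \eqref{eq-braid} and (ii), $\Phi(t_\alpha\beta)=\Phi(t_\beta^{-1}\alpha)=t_{\beta'}^{-\epsilon}\alpha'=t_{\alpha'}^{\epsilon}\beta'$.
\end{proof}

\subsection{The standard system}

Let $X$ be a standard system in $S$, with the notation of Section \ref{subsec-twist}.
We are free to replace $\phi$ by $\theta\circ\phi$ with $\theta\in\Mod^*(S)$, which replaces $\Phi$ by $\theta\circ\Phi$.

\begin{lem}\label{lem-x}
After such a replacement, $\Phi$ fixes every curve of $X$.
\end{lem}

\begin{proof}
The curves $\alpha_0',\ldots,\alpha_p'$ form a stack.
By Lemmas \ref{lem-basic} and \ref{lem-torus}, $\alpha_j',c_2',\ldots,c_{2g}'$ is a chain for each $j$.
In particular, no $c_k'$ is isotopic to $\alpha_j'$ in $\bar{S}$.

We check that the image stack is in the right order.
Push $c_3$ successively across the $p-1$ punctures that do not lie between $\alpha_{j-1}$ and $\alpha_j$.
Counting $c_3$, we obtain $p$ mutual partners missing $\alpha_{j-1}$ and $\alpha_j$.
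Their images span an annulus that has at least $p-1$ punctures and is disjoint from the annulus between $\alpha_{j-1}'$ and $\alpha_j'$.
So the latter has one puncture, and $\alpha_{j-1}'$ and $\alpha_j'$ are consecutive.

The annulus spanned by the image stack is crossed by $c_2'$ in a single arc, and $c_3',\ldots,c_{2g}'$ lie outside it.
Thus the curves $\alpha_j'$ and $c_k'$ arise from a chain of length $2g$ by the construction of Section \ref{subsec-twist}.
By change of coordinates, we may assume that $\Phi$ fixes every $\alpha_j$ and every $c_k$.

The curves $\mu'$ and $\nu'$ are non-separating and miss all of these except $c_4$.
So they lie outside $N$ and outside the subsurface filled by $c_5,\ldots,c_{2g}$.
If $g=2$, what remains is an annulus around $\mu$, and $\mu'=\mu$.
If $g\geq 3$, what remains is a pair of pants bounded by $\mu$, $\nu$ and a separating curve.
Then $\{\mu',\nu'\}=\{\mu,\nu\}$, and we must show that the two are not exchanged.

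The multicurve $L=\{\alpha_p,c_3,\mu,\nu\}$ cuts $S$ into three pieces.
All the punctures lie in the piece bounded by $\alpha_p$, $c_3$ and $\mu$.
Hence $\mu$ has a partner missing $L$.
The curve $\nu$ has no such partner: no other curve of $L$ is isotopic to $\nu$ in $\bar{S}$, so the punctured annulus would lie in a piece adjacent to $\nu$.
Since $\Phi(L)=L$ and $\Phi$ preserves partners, $\mu'\neq\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-rigid}]
Call $h\in\PMod(S)$ \emph{good} if $\Phi$ fixes every curve of $hX$ and $\epsilon=1$ on every pair of curves of $hX$ that meet.
The intersection graph of $hX$ is a tree.
By Lemma \ref{lem-sign} (i) and (iii), the condition on $\epsilon$ therefore holds as soon as it holds for one pair.
By Lemma \ref{lem-x}, we may assume that $\Phi$ fixes every curve of $X$.
Composing with the reflection fixing $X$ changes all signs, so we may assume that the identity is good.

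Suppose that $h$ is good.
Let $c\in X$ and $\beta=hc$, so that $ht_c^{\pm1}X=t_\beta^{\pm1}hX$.
A curve $\alpha\in hX$ that misses $\beta$ is unchanged by $t_\beta^{\pm1}$.
If $\alpha\in hX$ meets $\beta$, then it does so once, and the definition of $\epsilon$ and Lemma \ref{lem-sign} (ii) give
\[\Phi(t_\beta^{\pm1}\alpha)=t_\beta^{\pm1}\alpha,\qquad \epsilon(\beta,t_\beta^{\pm1}\alpha)=1.\]
Hence $ht_c^{\pm1}$ is good.
By Theorem \ref{thm-gen}, every element of $\PMod(S)$ is good.
This group acts transitively on non-separating curves, so $\Phi$ is the identity.
\end{proof}

\section{HBCs and separating HBPs}\label{sec-end}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-rigid}, we may assume that $\phi$ fixes every non-separating HBP.
Then any vertex $v$ misses the same non-separating HBPs as $\phi(v)$.
We show that $\phi$ is the identity.

Let $w$ be an HBC.
By \eqref{eq-push}, $\phi(w)$ misses all the non-separating curves that miss $w$.
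These fill the complement of the disk bounded by $w$, so $\phi(w)$ is an HBC lying in that disk.
The same argument with $w$ and $\phi(w)$ exchanged shows that $w$ lies in the disk bounded by $\phi(w)$.
Thus $\phi(w)=w$.

Let $\beta_0,\ldots,\beta_p$ be a stack of separating curves, listed in order, and let $\beta_0',\ldots,\beta_p'$ be given by Lemma \ref{lem-stack}.
It remains to prove that $\beta_j'=\beta_j$ for all $j$.
Suppose first that $0<j<p$, so that both sides of $\beta_j$ contain punctures.
A non-separating curve $\alpha$ on either side belongs to an HBP on the same side.
This HBP misses $\{\beta_j,\beta_p\}$ or $\{\beta_0,\beta_j\}$, so $\beta_j'$ misses $\alpha$.
Both sides have positive genus and are filled by such curves $\alpha$.
Hence $\beta_j'=\beta_j$.

The same reasoning, applied to $\{\beta_0,\beta_1\}$, shows that $\beta_0'$ misses every non-separating curve on the side of $\beta_1$ containing $\beta_p$.
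So $\beta_0'$ lies on the side of $\beta_1$ containing $\beta_0$.
Choose an HBC $w$ in the twice-punctured annulus between $\beta_0$ and $\beta_2$.
The curve $\beta_0'$ misses $\phi(w)=w$ and $\beta_1$, which together fill this annulus.
Therefore $\beta_0'$ lies in the subsurface without punctures bounded by $\beta_0$.
Being a partner of $\beta_1$, it is isotopic to $\beta_0$ in $\bar{S}$, and so $\beta_0'=\beta_0$.
By symmetry, $\beta_p'=\beta_p$.
\end{proof}

\end{document}
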